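\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry,mathtools,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pbw}{pbw}
\DeclareMathOperator{\ad}{ad}
\newcommand{\At}{\mathrm{At}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\XX}{\mathfrak{X}}
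\newcommand{\KK}{\mathbb{K}}
\newcommand{\LQ}{\mathcal{L}_Q}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\pair}[2]{\langle #1\,|\,#2\rangle}

\title{Dg manifolds, geodesic sprays and Kapranov $L_\infty[1]$ algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Seol, Sti\'enon and Xu on formal
exponential maps and Kapranov $L_\infty[1]$ algebras of dg manifolds.
The transpose of the Poincar\'e--Birkhoff--Witt map is the exponential of
the geodesic spray, and the Atiyah cocycle is the bracket of the spray with the
homological vector field. These two facts give the criterion for the
Poincar\'e--Birkhoff--Witt map to be an isomorphism of dg coalgebras.
One further commutator gives the recursion for the Kapranov multibrackets, and
another expresses its coefficients in terms of the curvature.
The Fedosov construction is not needed.
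\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the three main theorems of Seol, Sti\'enon and Xu
\cite{SSX} on the Atiyah class of a dg manifold. We derive all three from
elementary properties of a single vector field, the geodesic spray.

A dg manifold $(\cM,Q)$ is a $\mathbb{Z}$-graded manifold with a vector field $Q$
of degree $+1$ whose square is zero. On a graded manifold, the role of the exponential
map of an affine connection $\nabla$ is played by the
Poincar\'e--Birkhoff--Witt map
\[ \pbw^\nabla:\Gamma\big(S(T_\cM)\big)\to\cD(\cM) \]
from symmetric tensors to differential operators. It is defined by a recursion
due to Laurent-Gengoux, Sti\'enon and Xu \cite{LSX}, which Liao and Sti\'enon
extended to graded manifolds \cite{LS}. The vector field $Q$ acts on the source
by the Lie derivative $\LQ$ and on the target by the commutator $[Q,-]$.
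The Lie derivative of the connection itself is the Atiyah cocycle $\At^\nabla$,
whose cohomology class is the Atiyah class \cite{MSX}.

\begin{introthm}[{\cite[Theorem~3.5]{SSX}}]\label{thm:A}
A dg manifold $(\cM,Q)$ has vanishing Atiyah class if and only if, for some
torsion-free affine connection $\nabla$, the map
\[ \pbw^\nabla:\big(\Gamma(S(T_\cM)),\LQ\big)\to\big(\cD(\cM),[Q,-]\big) \]
is an isomorphism of dg coalgebras over $(C^\infty(\cM),Q)$.
\end{introthm}

In general, the difference between the two differentials is encoded in a homotopy Lie
algebra, as Kapranov discovered for complex manifolds \cite{Kap}.
The version for dg manifolds was announced in \cite{MSX}.

\begin{introthm}[{\cite[Theorem~4.4]{SSX}}]\label{thm:B}
Every affine connection $\nabla$ on a dg manifold $(\cM,Q)$ determines an
$L_\infty[1]$ algebra structure on the space of vector fields. Its unary
bracket is $\LQ$. For $k\geq2$, its $k$-th bracket is given by a section $R_k$ of
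$S^k(T_\cM^\vee)\otimes T_\cM$. The section $-R_2$ is the graded symmetric part of
$\At^\nabla$, and equals $\At^\nabla$ when $\nabla$ is torsion-free.
The structures determined by any two connections are canonically isomorphic.
\end{introthm}

The third theorem computes the $R_k$. Write $G$ for the symmetrized covariant
derivative (denoted $\widetilde{d^\nabla}$ in \cite{SSX}) and $K$ for the Jacobi
operator $V\mapsto R^\nabla(V,y)y$, where $R^\nabla$ is the curvature and $y$ is the
tautological tangent vector.

\begin{introthm}[{cf.\ \cite[Theorem~4.7]{SSX}}]\label{thm:C}
Let $\nabla$ be torsion-free.
\begin{enumerate}
\item[(i)] There are operators $B_n$, starting with $B_2=-\frac13K$, such that for all $n\geq3$
\begin{align}
n\,R_n&=GR_{n-1}-\sum_{p=2}^{n-2}B_pR_{n-p},\label{eq:Rrec}\\
(n+1)\,B_n&=[G,B_{n-1}]-\sum_{p=2}^{n-2}B_pB_{n-p}.\label{eq:Brec}
\end{align}
Hence the Atiyah cocycle, the curvature and their iterated covariant derivatives
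determine every $R_n$. The recursion in the form stated in \cite{SSX},
Equation~\eqref{eq:SSX} below, holds as well.
\item[(ii)] If $R^\nabla=0$, then $R_2=-\At^\nabla$ and $R_n=\frac1nGR_{n-1}$ for $n\geq3$.
\end{enumerate}
\end{introthm}

The proofs in \cite{SSX} are carried out on symmetric tensors. They use the theorem
of \cite{LS} that $\pbw^\nabla$ is a coalgebra isomorphism, a recursion for its
failure to commute with $Q$, and a second computation converting that recursion
into one for the $R_n$. The dependence on the curvature is then obtained from the
comparison in \cite{LS} between $\pbw^\nabla$ and Fedosov's iteration.

We work instead with formal functions on $T_\cM$, on which $G$ acts as a derivation:
it is the geodesic spray. The recursion defining $\pbw^\nabla$ says that its
transpose is $\tau=e^G$. The exponential of a derivation is multiplicative, so
$\pbw^\nabla$ is a coalgebra morphism. The bracket $[\LQ,G]$ is, up to a constant, the Atiyah cocycle,
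and Theorem~\ref{thm:A} follows. For Theorem~\ref{thm:C}, we use that $G$ agrees with the Euler vector field
$E$ on the image of $\tau$. If a derivation $W$ preserves this image, then
$[E-G,W]$ annihilates it. One choice of $W$ turns this remark into \eqref{eq:Rrec}, and
another turns it into \eqref{eq:Brec}. No result of \cite{SSX} or \cite{LS} is assumed.

Several ingredients have precedents. For ordinary manifolds, $\tau=e^G$ is the
classical covariant Taylor formula; see \cite{BNW} for its use in Fedosov theory.
The closest earlier argument is Yu's proof \cite{Yu} of Kapranov's theorem for
K\"ahler manifolds, which rests on an explicit formula for the pullback of
functions by the holomorphic exponential map. The connection relevant there is flat,
as in Theorem~\ref{thm:C}(ii). Our commutator formulas are graded versions of the classical
brackets of lifted vector fields \cite{Dom,YI}. The characterization of the
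Grothendieck connection used in Lemma~\ref{lem:kill} is found in \cite{LS,Arv}.
In Riemannian geometry, the Riccati equation behind \eqref{eq:Brec} is a known transport
equation for Synge's world function \cite{Avr,OW}; see \cite{Gav} for related
expansions for affine connections. The passage from the coalgebra isomorphism
to Theorem~\ref{thm:B} is the one used in \cite{MSX,SSX}. Bandiera, Seol, Sti\'enon and Xu \cite{BSSX} have
since extended that construction and the vanishing criterion to dg Lie algebroids.
The contribution here is the reduction of all three theorems to
brackets with the spray. We do not revisit the applications to foliations
and complex manifolds in \cite[Section~5]{SSX}.

\bigskip
\textbf{Notations and conventions.}
The ground field $\KK$ is $\mathbb{R}$ or $\mathbb{C}$. Graded manifolds are finite
dimensional, in the sense of \cite[Section~2.1]{SSX}. We abbreviate
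\[ \cR=C^\infty(\cM),\qquad \XX=\Gamma(T_\cM),\qquad
\cC=\Gamma\big(S(T_\cM)\big),\qquad \cD=\cD(\cM). \]
Elements are homogeneous. Linearity, commutators and tensor products of maps obey
the Koszul sign rule. For $\bX=X_1\odot\cdots\odot X_n$, we let $\bX^{\{k\}}$ be the
product with $X_k$ omitted, and define the sign $\varepsilon_k$ by
$\bX=\varepsilon_kX_k\odot\bX^{\{k\}}$. All operators considered are local, so identities
may be checked in coordinates $x^i$, with frame $\partial_i$. Repeated coordinate indices are summed.

\section{Preliminaries}

\subsection{Atiyah class}
For a $\KK$-bilinear map $F:\XX\times\XX\to\XX$, set $F^\op(X,Y)=(-1)^{|X||Y|}F(Y,X)$ and
\[ (\LQ F)(X,Y)=[Q,F(X,Y)]-(-1)^{|F|}F([Q,X],Y)-(-1)^{|F|+|X|}F(X,[Q,Y]). \]
The operator $\LQ$ squares to zero, commutes with $F\mapsto F^\op$, and annihilates the Lie bracket.

An affine connection $\nabla$ has torsion $T^\nabla=\nabla-\nabla^\op-[-,-]$ and curvature
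$R^\nabla(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. Connections exist by partitions of unity,
and $\nabla-\frac12T^\nabla$ is always torsion-free.
The \emph{Atiyah cocycle} is the $(1,2)$-tensor $\At^\nabla=\LQ\nabla$, of degree $+1$.
For any $(1,2)$-tensor $F$ of degree $0$, we have
\begin{equation}\label{eq:At}
\At^{\nabla+F}=\At^\nabla+\LQ F,\qquad \At^\nabla-(\At^\nabla)^\op=\LQ T^\nabla.
\end{equation}
Thus the class of $\At^\nabla$ in the $\LQ$-cohomology of $(1,2)$-tensors,
the \emph{Atiyah class}, is independent of $\nabla$. Moreover, the Atiyah cocycle of
$\nabla-\frac12T^\nabla$ is the symmetric part of $\At^\nabla$.

\begin{lemma}\label{lem:class}
The Atiyah class is zero if and only if $\At^\nabla=0$ for some torsion-free $\nabla$.
\end{lemma}

\begin{proof}
If $\At^{\nabla'}=\LQ F$, then $\nabla''=\nabla'-F$ has zero Atiyah cocycle,
and so does $\nabla''-\frac12T^{\nabla''}$. The converse is immediate.
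\end{proof}

\subsection{Coalgebras and coderivations}
Both $\cC$ and $\cD$ are coalgebras over $\cR$. On $\cC$, the coproduct $\Delta$ is the
algebra morphism for which vector fields are primitive, and the counit $\epsilon$ is the projection to $\cR$.
On $\cD$, they are given by $(\Delta P)(f\otimes g)=P(fg)$ and $\epsilon(P)=P(1)$,
with $\cD\otimes_\cR\cD$ identified with the bidifferential operators.
Principal symbols identify the associated graded module of $\cD$ with $\cC$.

A \emph{coderivation over} $Z\in\XX$ is a $\KK$-linear operator $c$ such that
\[ c(fu)=Z(f)u+(-1)^{|c||f|}fc(u),\qquad
\Delta c=(c\otimes\id+\id\otimes c)\Delta,\qquad \epsilon c=Z\epsilon. \]
By the Leibniz rule, $\nabla_Z$ and $\mathcal{L}_Z$ are coderivations of $\cC$ over $Z$,
and $P\mapsto Z\circ P$ and $P\mapsto[Z,P]$ are coderivations of $\cD$ over $Z$.
The difference of two coderivations over $Z$ is $\cR$-linear.

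We use the cofreeness of symmetric coalgebras in the following standard form. Let
$\pr_1:\cC\to\XX$ be the projection, and let $u\star v=\odot\circ(u\otimes v)\circ\Delta$ denote convolution.
The $\cR$-linear coderivations of $\cC$ are exactly the maps
\[ \widehat V=V\star\id,\qquad V\in\Hom_\cR(\cC,\XX), \]
and $V=\pr_1\widehat V$. A coalgebra endomorphism $\phi$ with $\phi(1)=1$ equals
$\sum_m\frac1{m!}(\pr_1\phi)^{\star m}$. Both facts follow by induction on the symmetric
degree, because the primitive elements are those of $\XX$. They hold equally for the
symmetric coalgebra $S_\KK(\XX)$ over $\KK$.

\subsection{The formal tangent bundle}
Set
\[ \cA=\Hom_\cR(\cC,\cR)=\Gamma\big(\widehat S(T^\vee_\cM)\big),\qquad
\cV=\Hom_\cR(\cC,\XX)=\cA\otimes_\cR\XX. \]
The product of $\cA$ is dual to $\Delta$. For $a$ in $\cA$ or $\cV$, we write
$\pair{\bX}{a}=(-1)^{|a||\bX|}a(\bX)$. The component of $a$ of \emph{weight} $n$ is its restriction to
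$\Gamma(S^n(T_\cM))$, and infinite sums are understood weight by weight.
The weight $0$ parts of $\cA$ and $\cV$ are $\cR$ and $\XX$.
Locally, $\cA$ consists of the power series over $\cR$ in the variables $y^i$ defined by
$\pair{\partial_j}{y^i}=\delta^i_j$. The \emph{tautological vector} is
\[ y=\pr_1=y^i\partial_i\in\cV. \]
Tensors on $\cM$ extend $\cA$-multilinearly to $\cV$. For a $(1,2)$-tensor $F$,
the element $F(y,y)$ is $F+F^\op$, viewed in weight $2$.

A coderivation $c$ of $\cC$ over $Z$ has a dual $c^\vee$, defined on $\cA$ by
\begin{equation}\label{eq:dual}
Z\pair{\bX}{a}=\pair{c\bX}{a}+(-1)^{|c||\bX|}\pair{\bX}{c^\vee a}.
\end{equation}
It is a derivation of $\cA$ extending $Z$, and $c\mapsto c^\vee$ preserves commutators.
We keep the symbols $\nabla_Z$ and $\LQ$ for the duals of these two coderivations.
Every $V=V^i\partial_i\in\cV$ gives a horizontal and a vertical derivation of $\cA$:
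\[ \nabla_V=V^i\nabla_{\partial_i},\qquad
\iota_V=-\widehat V^{\,\vee}=V^i\frac{\partial}{\partial y^i}. \]
Both depend $\cA$-linearly on $V$. These operators also act on $\cV=\cA\otimes_\cR\XX$:
$\nabla_V$ and $\LQ$ act on both factors, and $\iota_V$ acts on the first.
Since $\pr_1$ commutes with $\nabla_Z$ and $\LQ$, we have
\begin{equation}\label{eq:y}
\LQ y=0,\qquad \nabla_Vy=0,\qquad \iota_Vy=V.
\end{equation}

\section{Geodesic spray and formal exponential map}

\subsection{The exponential of the spray}
The \emph{geodesic spray} and the \emph{Euler vector field} are the degree $0$ operators
\[ G=\nabla_y=y^i\nabla_{\partial_i},\qquad E=\iota_y=y^i\frac{\partial}{\partial y^i} \]
on $\cA$ and on $\cV$. The first raises weight by one, and the second multiplies by the weight.
For $\bX=X_1\odot\cdots\odot X_n$, the definition of the product gives
$\pair{\bX}{Ga}=\sum_k\varepsilon_k(-1)^{|X_k||\bX^{\{k\}}|}\pair{\bX^{\{k\}}}{\nabla_{X_k}a}$.
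By \eqref{eq:dual}, this is
\begin{equation}\label{eq:G}
\pair{\bX}{Ga}=\sum_{k=1}^n\varepsilon_k\Big(\nabla_{X_k}\pair{\bX^{\{k\}}}{a}
-\pair{\nabla_{X_k}\bX^{\{k\}}}{a}\Big),
\end{equation}
for $a$ in $\cA$ or in $\cV$. So $G$ is the symmetrized covariant derivative. Define
\[ \tau:\cR\to\cA,\qquad \tau f=e^Gf=\sum_{n\geq0}\frac1{n!}G^nf. \]

Recall that $\pbw=\pbw^\nabla$ is the $\cR$-linear map $\cC\to\cD$ defined by $\pbw(f)=f$ and
\begin{equation}\label{eq:pbw}
\pbw(\bX)=\frac1n\sum_{k=1}^n\varepsilon_k\Big(X_k\circ\pbw(\bX^{\{k\}})
-\pbw(\nabla_{X_k}\bX^{\{k\}})\Big).
\end{equation}

\begin{proposition}\label{prop:exp}
For every affine connection $\nabla$,
\begin{equation}\label{eq:exp}
\pbw(\bX)(f)=\pair{\bX}{\tau f}.
\end{equation}
The map $\pbw$ is an isomorphism of $\cR$-coalgebras and is the identity on $\cR\oplus\XX$.
It does not change when $\nabla$ is replaced by $\nabla-\frac12T^\nabla$.
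\end{proposition}

\begin{proof}
Equation~\eqref{eq:G} with $a=G^{n-1}f/(n-1)!$ says that the right-hand side of \eqref{eq:exp}
satisfies the recursion \eqref{eq:pbw}. This proves \eqref{eq:exp}, and also that $\pbw$ is well defined.
By \eqref{eq:pbw} and induction, $\pbw(X)=X$, and $\pbw(\bX)$ has order at most $n$ and principal
symbol $\bX$. Hence $\pbw$ is bijective. As $G$ is a derivation of degree $0$, we have
$\tau(fg)=\tau(f)\tau(g)$ and $\tau(1)=1$. Through \eqref{eq:exp}, these identities say that $\pbw$
preserves the coproduct and the counit.

Adding a tensor $F$ to $\nabla$ adds $-\iota_{F(X,y)}$ to the derivation $\nabla_X$ of $\cA$,
and hence adds $-\iota_{F(y,y)}$ to $G$. This vanishes for the skew-symmetric tensor $F=-\frac12T^\nabla$.
\end{proof}

From now on, $\nabla$ is torsion-free unless stated otherwise. Then $\At=\At^\nabla$ is symmetric
by \eqref{eq:At}. We regard it as an element of $\cV$ of weight $2$, so that $\At(y,y)=2\At$.

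\subsection{Compatibility with the homological vector field}

\begin{theorem}\label{thm:chain}
The map $\pbw$ intertwines $\LQ$ and $[Q,-]$ if and only if $\At=0$.
\end{theorem}

Together with Lemma~\ref{lem:class} and Proposition~\ref{prop:exp}, this proves Theorem~\ref{thm:A}.
The proof uses the first of the following three identities; the others are needed in
Section~\ref{sec:rec}. Let $K$ be the $\cA$-linear operator $KV=R^\nabla(V,y)y$ on $\cV$,
which has degree $0$ and raises weight by two.

\begin{proposition}\label{prop:comm}
For all $V\in\cV$, the following identities hold between derivations of $\cA$:
\[ [\LQ,G]=-2\iota_{\At},\qquad [G,\iota_V]=\iota_{GV}-\nabla_V,\qquad
[G,\nabla_V]=\nabla_{GV}+\iota_{KV}. \]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
Let $c$ be a coderivation of $\cC$ over $Q$. Equations~\eqref{eq:dual} and~\eqref{eq:exp} give
\begin{equation}\label{eq:transpose}
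\big([Q,\pbw(\bX)]-\pbw(c\bX)\big)(f)=(-1)^{|\bX|}\pair{\bX}{c^\vee\tau f-\tau Qf}.
\end{equation}
So $\pbw$ intertwines $\LQ$ and $[Q,-]$ exactly when $\LQ\tau=\tau Q$.
If $\At=0$, then $\LQ$ commutes with $G$, hence with $e^G$, and this condition holds.
Conversely, since $Gx^i=y^i$ and $\iota_{\At}x^i=0$, the weight $2$ component of
$(\LQ\tau-\tau Q)x^i$ is
\begin{equation}\label{eq:weight2}
\tfrac12[\LQ,G^2]x^i=-(\iota_{\At}G+G\iota_{\At})x^i=-\At^i,
\end{equation}
where $\At=\At^i\partial_i$. Thus the condition forces $\At=0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:comm}}
We claim that, for all $U,V\in\cV$,
\begin{align*}
[\LQ,\nabla_U]&=\nabla_{\LQ U}-\iota_{\At(U,y)},\\
[\nabla_U,\iota_V]&=\iota_{\nabla_UV}-(-1)^{|U||V|}\nabla_{\iota_VU},\\
[\nabla_U,\nabla_V]&=\nabla_{\nabla_UV}-(-1)^{|U||V|}\nabla_{\nabla_VU}-\iota_{R^\nabla(U,V)y}.
\end{align*}
The proposition is the case $U=y$, by \eqref{eq:y} and the skew-symmetry of $R^\nabla$.

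In each line, the Leibniz rule shows that the difference of the two sides is $\cA$-linear
in $U$ and in $V$. We may therefore take $U=X$ and $V=Y$ in $\XX$. Then $\iota_YX=0$ and
$\nabla_XY-(-1)^{|X||Y|}\nabla_YX=[X,Y]$, so the claims are dual to these identities on $\cC$:
\begin{gather*}
[\LQ,\nabla_X]=\nabla_{[Q,X]}+\widehat{\At(X,y)},\qquad
[\nabla_X,\widehat Y]=\widehat{\nabla_XY},\\
[\nabla_X,\nabla_Y]=\nabla_{[X,Y]}+\widehat{R^\nabla(X,Y)y}.
\end{gather*}
The second is the Leibniz rule, since $\widehat Y$ is multiplication by $Y$.
In the other two, both sides are derivations of the product $\odot$. They agree on $\cR$,
and they agree on $\XX$ by the definitions of $\At$ and $R^\nabla$. \qed

\section{Kapranov \texorpdfstring{$L_\infty[1]$}{L-infinity[1]} algebras}

\subsection{Construction of the multibrackets}
By Proposition~\ref{prop:exp}, the operator $\delta=\pbw^{-1}\circ[Q,-]\circ\pbw$
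is a coderivation of $\cC$ over $Q$, and $\delta^2=0$. Hence
\[ \delta=\LQ+\widehat\rho,\qquad \rho=\sum_nR_n\in\cV, \]
where $R_n$ has weight $n$ and degree $+1$. By \eqref{eq:transpose}, the dual derivation satisfies
\begin{equation}\label{eq:D}
(\LQ-\iota_\rho)\,\tau=\tau Q.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Replacing $\nabla$ by $\nabla-\frac12T^\nabla$ leaves $\delta$ unchanged and replaces $\At^\nabla$ by its
symmetric part, so we may assume that $\nabla$ is torsion-free.
As $\pbw$ is the identity on $\cR\oplus\XX$, we have $R_0=R_1=0$.
The weight $2$ component of $\iota_\rho\tau x^i$ is then $R_2^i$.
Comparing \eqref{eq:D} with \eqref{eq:weight2} gives $R_2=-\At$.

Let $\pi:S_\KK(\XX)\to\cC$ be the natural map; it respects products, coproducts and $\pr_1$.
Let $\lambda$ be the coderivation of $S_\KK(\XX)$ with Taylor coefficients $\lambda_0=0$,
$\lambda_1=\LQ$ and $\lambda_k=R_k\pi$ for $k\geq2$. Then $\pi\lambda=\delta\pi$, so
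$\pr_1\lambda^2=\pr_1\delta^2\pi=0$. These are the $L_\infty[1]$ relations.

Given a second connection $\nabla'$, with associated $\delta'$ and $\lambda'$, set
$\phi=(\pbw^{\nabla'})^{-1}\pbw^\nabla$. This is a coalgebra automorphism of $\cC$ that fixes
$\cR\oplus\XX$ pointwise and satisfies $\phi\delta=\delta'\phi$. The coalgebra endomorphism
$\Phi=\sum_m\frac1{m!}(\pr_1\phi\pi)^{\star m}$ of $S_\KK(\XX)$ satisfies $\pi\Phi=\phi\pi$. Therefore
\[ \pr_1(\Phi\lambda-\lambda'\Phi)=\pr_1(\phi\delta-\delta'\phi)\pi=0, \]
which says that $\Phi$ is an $L_\infty[1]$ morphism. Its linear term is the identity, so it is an
isomorphism. It depends only on $\nabla$ and $\nabla'$.
\end{proof}

\subsection{Recursion for the multibrackets}\label{sec:rec}
For $Y\in\XX$ and $\bX\in\cC$, set, as in \cite{SSX},
\[ B^\nabla(Y;\bX)=\pbw^{-1}\big(Y\circ\pbw(\bX)\big)-\nabla_Y\bX. \]
Being a difference of two coderivations over $Y$, the operator $B^\nabla(Y;-)$ equals $\widehat{BY}$
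for a unique $BY\in\cV$. The map $Y\mapsto BY$ is $\cR$-linear, and we extend it $\cA$-linearly to an
operator $B$ on $\cV$. Write $B=\sum_{n\geq0}B_n$, where $B_n$ raises weight by $n$.
Since $B^\nabla(Y;1)=Y$, we have $B_0=\id$. Finally, put $\Theta=E-G$.

\begin{theorem}\label{thm:master}
The series $\rho$ and the operator $B$ satisfy
\begin{gather}
(\Theta+B-\id)\,\rho=-2\At,\label{eq:master}\\
[\Theta,B]+B^2-B+K=0.\label{eq:riccati}
\end{gather}
\end{theorem}

Both equations come from the following lemma.

\begin{lemma}\label{lem:kill}\strut
\begin{enumerate}
\item[(i)] If a derivation $W$ of $\cA$ maps $\tau(\cR)$ into itself, then $[\Theta,W]\,\tau=0$.
\item[(ii)] For $U,V\in\cV$, we have $(\nabla_U-\iota_V)\,\tau=0$ if and only if $V=BU$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Both $E\tau f$ and $G\tau f$ equal $\sum_{n\geq1}G^nf/(n-1)!$, so $\Theta$ annihilates $\tau(\cR)$.
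Hence so do $\Theta W$ and $W\Theta$.

(ii) For $Y\in\XX$, the coderivation $c=\nabla_Y+\widehat{BY}$ satisfies
$\pbw(c\bX)=Y\circ\pbw(\bX)$, that is, $\pair{c\bX}{\tau f}=Y\pair{\bX}{\tau f}$.
By \eqref{eq:dual}, its dual $\nabla_Y-\iota_{BY}$ annihilates $\tau(\cR)$.
By $\cA$-linearity, so does $\nabla_U-\iota_{BU}$ for every $U\in\cV$.
It remains to see that $\iota_V\tau=0$ implies $V=0$. By \eqref{eq:dual} and \eqref{eq:exp},
it implies $\pbw\circ\widehat V=0$, and $\pbw$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:master}]
Counting weights gives $[E,\LQ]=0$, $[E,\iota_V]=\iota_{EV-V}$ and $[E,\nabla_V]=\nabla_{EV}$.
With Proposition~\ref{prop:comm}, we get
\[ [\Theta,\LQ]=-2\iota_{\At},\qquad [\Theta,\iota_V]=\nabla_V+\iota_{\Theta V-V},\qquad
[\Theta,\nabla_V]=\nabla_{\Theta V}-\iota_{KV}. \]
Consequently,
\begin{align*}
[\Theta,\iota_\rho-\LQ]&=\nabla_\rho-\iota_{\rho-\Theta\rho-2\At},\\
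[\Theta,\nabla_V-\iota_{BV}]&=\nabla_{\Theta V-BV}-\iota_{KV+\Theta BV-BV}.
\end{align*}
The derivations $\iota_\rho-\LQ$ and $\nabla_V-\iota_{BV}$ map $\tau(\cR)$ into itself, by \eqref{eq:D} and
Lemma~\ref{lem:kill}(ii) respectively. Both right-hand sides therefore annihilate $\tau(\cR)$, by
Lemma~\ref{lem:kill}(i). Now Lemma~\ref{lem:kill}(ii) gives
\[ B\rho=\rho-\Theta\rho-2\At,\qquad B(\Theta V-BV)=KV+\Theta BV-BV. \]
These are \eqref{eq:master} and \eqref{eq:riccati}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Since $[E,B_n]=nB_n$ and $B_0=\id$, the components of \eqref{eq:riccati} of weights $1$ and $2$ read
$2B_1=0$ and $3B_2+K=0$. Its component of weight $n\geq3$ is then \eqref{eq:Brec}, and that
of \eqref{eq:master} is \eqref{eq:Rrec}.

By \eqref{eq:y}, the terms $G^j\At$ and $\ad_G^jK$ are the $j$-th covariant derivatives of $\At$ and $R^\nabla$,
contracted with copies of $y$. By \eqref{eq:Brec}, each $B_n$ is a universal noncommutative polynomial in the
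$\ad_G^jK$. By \eqref{eq:Rrec}, each $R_n$ is a sum of such polynomials applied to the $G^j\At$.
If $R^\nabla=0$, then $B_n=0$ for all $n\geq1$, and (ii) follows.

It remains to recover the form of the recursion given in \cite{SSX}. For every $V\in\cV$,
\[ \widehat{BV}=B^\nabla\circ(V\otimes\id)\circ\Delta, \]
because for $V=aY$, with $a\in\cA$ and $Y\in\XX$, both sides equal $a\star B^\nabla(Y;-)$.
Passing to coderivations in \eqref{eq:master} gives
\[ \sum_{k\geq2}\Big((k-1)\widehat{R_k}-\widehat{GR_k}+\widehat{BR_k}\Big)=2\widehat{R_2}. \]
On $\Gamma(S^n(T_\cM))$, the terms with $k>n$ vanish and the term $k=n$ equals $nR_n$.
Thus, on this space and for $n\geq3$,
\begin{equation}\label{eq:SSX}
R_n=\frac2n\widehat{R_2}+\frac1n\sum_{k=2}^{n-1}
\Big(\widehat{GR_k}+(1-k)\widehat{R_k}-B^\nabla\circ(R_k\otimes\id)\circ\Delta\Big).
\end{equation}
This is the formula of \cite[Theorem~4.7]{SSX}, where $\widehat V$ is written $\bar V\star\id$.
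\end{proof}

\section{Examples}

\begin{example}
Write $K'=[G,K]$. Equation~\eqref{eq:Brec} gives $B_3=-\frac1{12}K'$, and then \eqref{eq:Rrec} gives
\begin{gather*}
R_3=\tfrac13GR_2,\qquad R_4=\tfrac1{12}\big(G^2+K\big)R_2,\\
R_5=\big(\tfrac1{60}G^3+\tfrac7{180}KG+\tfrac1{30}K'\big)R_2.
\end{gather*}
In particular, the curvature first enters in the fourth bracket.
\end{example}

\begin{example}
Let $\cM$ be a graded vector space with its trivial connection, and let $Q=Q^i\partial_i$.
Then $G=y^i\partial/\partial x^i$, and $\tau f=f(x+y)$ is the Taylor series of $f$.
Applying \eqref{eq:D} to $x^i$ gives
\[ -\rho^i=Q^i(x+y)-Q^i(x)-y^j\partial_jQ^i(x). \]
The higher brackets are thus, up to sign, the Taylor coefficients of $Q$ of order at least two,
as in \cite[Section~5.1]{SSX}.
\end{example}

\end{document}
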